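\documentclass{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage{amsthm}
\usepackage{mathptmx}
\theoremstyle{definition}
\newtheorem{Theorem}{\indent \sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\indent \sc Proposition}
\newtheorem{Lemma}[Theorem]{\indent \sc Lemma}
\newtheorem{Remark}[Theorem]{\indent \sc Remark}
\newtheorem{Definition}[Theorem]{\indent \sc Definition}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\TT}{\mathfrak{T}_{r}(n)}
\newcommand{\mun}{\mu_{p^{r}}^{\otimes n}}

\begin{document}
\title{Rigidity of $p$-adic \'{e}tale Tate twists\\ via norms of principal units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the henselian local ring at a point of the special fiber of a semistable family in mixed characteristic $(0,p)$, with residue field $k$. We give a short proof of Sakagaito's isomorphism
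$\HO^{n+1}_{\et}(R,\TT)\simeq\HO^{1}_{\et}(k,W_{r}\Omega^{n}_{\log})$
for all $n\geq 0$ and $r>0$. Starting from Sato's generators of the top cohomology sheaf of $\TT$, we reduce it to the fact that principal units are norms from unramified extensions. The argument needs no filtration by differential modules, no rigidity theorem in characteristic $p$ and no induction on $r$.
\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proof of a rigidity theorem for \'{e}tale hypercohomology in mixed characteristic. We first recall the coefficients.

Fix a discrete valuation ring $B$ of mixed characteristic $(0,p)$, with prime element $\pi$ and fraction field $K$. Its residue field need not be perfect. Let $\mathfrak{X}$ be a \textit{semistable family} over $\spec(B)$. This means that $\mathfrak{X}$ is a regular, pure-dimensional, flat $B$-scheme of finite type whose generic fiber $j:\mathfrak{X}_{K}\to\mathfrak{X}$ is smooth over $K$ and whose special fiber $\iota:Y\to\mathfrak{X}$ is a reduced normal crossing divisor. For $n\geq 1$, the boundary maps of Galois cohomology give a morphism of \'{e}tale sheaves
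\begin{equation*}
\sigma: R^{n}j_{*}\mun\to\iota_{*}\nu^{n-1}_{Y,r},
\end{equation*}
where
\begin{equation*}
\nu^{n-1}_{Y,r}:=\operatorname{Ker}\Bigl(
\bigoplus_{y\in Y^{(0)}}i_{y*}W_{r}\Omega^{n-1}_{y,\log}
\to
\bigoplus_{y\in Y^{(1)}}i_{y*}W_{r}\Omega^{n-2}_{y,\log}
\Bigr).
\end{equation*}

\begin{Definition}\label{DefT}
(\textit{$p$-adic Tate twist}, Sato \cite[Definition 4.2.4]{SaP})
Put $\mathfrak{T}_{r}(0):=\mathbb{Z}/p^{r}$. For $n\geq 1$, the complex $\TT$ is determined by the distinguished triangle
\begin{equation*}
\iota_{*}\nu^{n-1}_{Y,r}[-n-1]\to\TT\to\tau_{\leq n}Rj_{*}\mun
\xrightarrow{\sigma}\iota_{*}\nu^{n-1}_{Y,r}[-n].
\end{equation*}
\end{Definition}

In \S\ref{Tate} we prove the following, which is the main theorem of Sakagaito's paper \cite[Theorems 1.4 and 3.7]{Sak}.

\begin{Theorem}\label{Main}(Rigidity, Theorem \ref{Rig})
Let $x\in Y$, let $R$ be the henselization of $\mathcal{O}_{\mathfrak{X},x}$, and let $k$ be its residue field. For all $n\geq 0$ and $r>0$ there is a canonical isomorphism
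\begin{equation*}
\HO^{n+1}_{\et}(R,\TT)\simeq\HO^{1}_{\et}(k,W_{r}\Omega^{n}_{k,\log}).
\end{equation*}
\end{Theorem}

The sheaf on the right is written $\lambda^{n}_{k,r}$ in \cite{Sak}. The condition $x\in Y$ says that $k$ has characteristic $p$, which is needed for this sheaf to be defined.

The proof in \cite{Sak} has three parts. For $r=1$, the sheaf $\mathcal{H}^{n}(\iota^{*}\mathfrak{T}_{1}(n))$ is filtered, and the graded quotients are identified, by theorems of Bloch--Kato, Hyodo and Sato, with a logarithmic Hodge--Witt sheaf $\lambda^{n}_{Y,1}$ and with quotients of modified differential modules, which are shown to be acyclic. Next, a rigidity theorem for $\lambda^{n}_{Y,r}$ is deduced from the smooth case \cite[Theorem 5.3]{SM}. Finally one argues by induction on $r$. In characteristic $p$, Clausen--Mathew--Morrow obtain rigidity from Hensel's lemma by a computation with differential forms (\cite{C-M-M}, cf.\ \cite[Remark 4.39]{E-M}); this bears on the second part only. Theorem \ref{Main} can also be deduced from the rigidity of syntomic cohomology, due to Antieau--Mathew--Morrow--Nikolaus \cite[Theorem 5.2]{AMMN}, and the comparison theorem of Bhatt--Mathew \cite[Theorem 1.8 and Example 1.3]{B-M}. That route goes through topological cyclic homology and prismatic cohomology.

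Our proof is as follows. Let $G$ be the absolute Galois group of $k$ and $F$ the geometric stalk of $\mathcal{H}^{n}(\TT)$ at $x$. The two groups in Theorem \ref{Main} are $\HO^{1}(G,F)$ and $\HO^{1}(G,K^{M}_{n}(\bar{k})/p^{r})$. Reduction of symbols maps $F$ onto $K^{M}_{n}(\bar{k})/p^{r}$, and the kernel is generated by symbols whose first entry is a principal unit. By Hensel's lemma, such a symbol is a norm from every finite unramified Galois extension of a ring over which it is defined. Since $\operatorname{cd}_{p}(G)\leq 1$, this forces $\HO^{1}$ of the kernel to vanish.

Besides standard facts, we quote two results, both stated in \S\ref{Review}. One is Sato's list of generators of $F$, which rests on the work of Bloch--Kato \cite{B-K} and Hyodo \cite{H}. It is the first half of the theorem quoted as \cite[Theorem 3.4]{Sak}, and it concerns only strictly henselian rings, for which both sides of Theorem \ref{Main} are zero. The other is the bijectivity of the symbol maps for fields proved in \cite{B-K}. Both belong to the construction of $\TT$ in \cite{SaP}. We use no result proved in \cite{Sak} or \cite{SM}.

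The ideas are classical in dimension one. For a complete discrete valuation ring, Lemma \ref{Hensel} is the surjectivity of the norm on principal units \cite[V, \S 2]{SeL}. Proposition \ref{Vanish} is modeled on the fact that a cyclic algebra $(\chi,u)$ splits when $u$ is a norm \cite[XIV, \S 1]{SeL}. The method of lifting symbols from an imperfect residue field and descending along unramified extensions goes back to Kato's work on complete discrete valuation fields \cite{K}. What we add is the observation that these ideas suffice for Theorem \ref{Main} in every dimension.

As an application, we get a direct proof of \cite[Proposition 4.2]{Sak}, on which the Gersten-type and local-global theorems for $\TT$ in that paper depend. The Gersten resolution used there is not needed.

\begin{Proposition}(Proposition \ref{Inj})
For $R$ as in Theorem \ref{Main}, the restriction map
$\HO^{n+1}_{\et}(R,\TT)\to\HO^{n+1}_{\et}(k(R),\mun)$
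is injective.
\end{Proposition}

\subsection*{Notations}
We put $\Lambda=\mathbb{Z}/p^{r}$. We write $Y^{(i)}$ for the set of codimension $i$ points of $Y$, $i_{y}$ for the inclusion of a point $y$, and $k(A)$ for the fraction field of a domain $A$. A separable closure of a field $k$ is written $\bar{k}$, and $K^{M}_{n}$ is the $n$-th Milnor $K$-group. Modules over profinite groups are discrete, and their cohomology is continuous.

\section{Norms}\label{Norms}
In this section we prove two elementary statements, one on Galois modules and one on henselian local rings.

\subsection{Modules generated by universal norms}
Let $G$ be a profinite group and $N$ a $G$-module killed by $p^{r}$.

\begin{Definition}
We call $\xi\in N$ a \textit{universal norm} if it is fixed by an open subgroup $H\subset G$ with the following property: for every open normal subgroup $H'$ of $H$, there is $\eta\in N^{H'}$ with
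\begin{equation}\label{norm}
\xi=\sum_{h\in H/H'}h\eta .
\end{equation}
\end{Definition}

\begin{Proposition}\label{Vanish}
If $\operatorname{cd}_{p}(G)\leq 1$ and $N$ is generated by universal norms, then $\HO^{1}(G,N)=0$.
\end{Proposition}

\begin{proof}
For an open subgroup $H$, let $C_{H}$ be the $G$-module of functions $G/H\to\Lambda$. By Shapiro's lemma \cite[I, \S 2.5]{SeG}, restricting a cocycle to $H$ and evaluating at the trivial coset gives an isomorphism
\begin{equation*}
\HO^{1}(G,C_{H})\simeq\operatorname{Hom}_{\mathrm{cont}}(H,\Lambda).
\end{equation*}
In particular, for $H'\subset H$ the inclusion $C_{H}\subset C_{H'}$ induces $\chi\mapsto\chi|_{H'}$.

For each universal norm $\xi$, choose $H$ as in the definition and consider the $G$-homomorphism
\begin{equation*}
\varphi_{\xi}:C_{H}\to N,\qquad f\mapsto\sum_{gH\in G/H}f(gH)\,g\xi .
\end{equation*}
The sum of these maps is surjective. It remains surjective on $\HO^{1}$, because $\HO^{2}$ of its kernel is zero. Since cohomology commutes with direct sums, it is enough to show that $(\varphi_{\xi})_{*}\chi=0$ for every $\xi$ and every $\chi\in\operatorname{Hom}_{\mathrm{cont}}(H,\Lambda)$.

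Take $H'=\operatorname{Ker}(\chi)$ and $\eta$ as in (\ref{norm}). Equation (\ref{norm}) says that $\varphi_{\xi}$ is the restriction to $C_{H}$ of the map $\varphi_{\eta}:C_{H'}\to N$ defined by the same formula. Therefore
$(\varphi_{\xi})_{*}\chi=(\varphi_{\eta})_{*}(\chi|_{H'})=0$.
\end{proof}

\subsection{Principal units}
Let $R$ be a henselian local ring with residue field $k$. Let $S$ be its strict henselization, with maximal ideal $\mathfrak{m}$ and residue field $\bar{k}$, and put
$G=\operatorname{Aut}(S/R)=\operatorname{Gal}(\bar{k}/k)$.
For an open subgroup $H\subset G$, the ring $S^{H}$ is finite \'{e}tale over $R$, and it is henselian local with residue field $\bar{k}^{H}$.

\begin{Lemma}\label{Hensel}
Let $H\subset G$ be an open subgroup, $H'$ an open normal subgroup of $H$, and $a\in\mathfrak{m}\cap S^{H}$. Then there is $b\in S^{H'}$ with
\begin{equation*}
\prod_{h\in H/H'}h(1+ab)=1+a .
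\end{equation*}
\end{Lemma}

\begin{proof}
The trace of $\bar{k}^{H'}/\bar{k}^{H}$ is nonzero, so some $\theta\in S^{H'}$ has as its trace a unit of $S^{H}$. Dividing by this unit, we may assume $\sum_{h\in H/H'}h\theta=1$. Let $e_{i}\in S^{H}$ be the elementary symmetric functions of the $h\theta$. Then
\begin{equation*}
\prod_{h\in H/H'}(1+aT\cdot h\theta)=1+aP(T),
\qquad
P(T)=T+\sum_{i\geq 2}a^{i-1}e_{i}T^{i}.
\end{equation*}
The polynomial $P(T)-1$ reduces to $T-1$. By Hensel's lemma \cite[I, Theorem 4.2]{M}, it has a root $z\in S^{H}$. Take $b=z\theta$.
\end{proof}

\section{$p$-adic Tate twist $\TT$}\label{Tate}
From now on $R$ is as in Theorem \ref{Main}, and $S$, $\mathfrak{m}$, $G$ are as in \S\ref{Norms}. Let $\bar{x}$ be the geometric point $\spec(\bar{k})$ over $x$, and write $\bar{u}$ for the residue class of $u\in S$. Put
\begin{equation*}
L:=k(S),\qquad F:=\mathcal{H}^{n}(\TT)_{\bar{x}} .
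\end{equation*}
Since $k$ has characteristic $p$, we have $\operatorname{cd}_{p}(G)\leq 1$ (\cite[II, \S 2.2]{SeG}).

\subsection{Review on symbols}\label{Review}
The stalk of $R^{n}j_{*}\mun$ at $\bar{x}$ is $\HO^{n}_{\et}(S[1/p],\mun)$. For $f_{1},\dots,f_{n}\in S[1/p]^{\times}$, the symbol $\{f_{1},\dots,f_{n}\}$ in this group is the cup product of the Kummer classes of the $f_{i}$. Symbols are multilinear, antisymmetric and compatible with the action of $G$. They vanish when two of the entries have sum $1$ (\cite[(1.2)]{B-K}).

\begin{Theorem}\label{Sato}
(Sato \cite[Theorem 3.4.2]{SaP}; for arbitrary residue field, \cite[Theorem 3.4]{SaR})
Let $n\geq 1$. The morphism $\sigma$ is surjective, and the stalk of its kernel at $\bar{x}$ is generated by the symbols
\begin{itemize}
\item[(a)] $\{u_{1},\dots,u_{n}\}$ with $u_{1},\dots,u_{n}\in S^{\times}$;
\item[(b)] $\{1+a,f_{2},\dots,f_{n}\}$ with $a\in\pi S$ and $f_{2},\dots,f_{n}\in S[1/p]^{\times}$.
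\end{itemize}
\end{Theorem}

By Definition \ref{DefT}, it follows that $\mathcal{H}^{q}(\TT)=0$ for $q>n$, and that $F$ is the subgroup of $\HO^{n}_{\et}(S[1/p],\mun)$ generated by (a) and (b).

\begin{Theorem}\label{BK}
(Bloch--Gabber--Kato \cite[Theorem (2.1), Corollary (2.8)]{B-K}, Bloch--Kato \cite[Theorem (5.12)]{B-K})
\begin{itemize}
\item[(1)] For a field $E$ of characteristic $p$, the map
$d\log:K^{M}_{n}(E)/p^{r}\to\HO^{0}_{\et}(E,W_{r}\Omega^{n}_{E,\log})$
is bijective.
\item[(2)] For a henselian discrete valuation field $E$ of mixed characteristic $(0,p)$, the symbol map
$K^{M}_{n}(E)/p^{r}\to\HO^{n}_{\et}(E,\mun)$
is bijective.
\end{itemize}
\end{Theorem}

We also recall Milnor's specialization map \cite[Lemma 2.2]{Mi}. For a discrete valuation field $E$ with prime element $t$ and residue field $\kappa$, it is the homomorphism
\begin{equation}\label{Milnor}
K^{M}_{n}(E)\to K^{M}_{n}(\kappa),\qquad
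\{t^{m_{1}}u_{1},\dots,t^{m_{n}}u_{n}\}\mapsto\{\bar{u}_{1},\dots,\bar{u}_{n}\},
\end{equation}
where the $u_{i}$ are units and the $m_{i}$ are integers.

\subsection{Reduction of symbols}

\begin{Lemma}\label{Spec}
There are a homomorphism $c:L^{\times}\to\bar{k}^{\times}$ with $c(u)=\bar{u}$ for $u\in S^{\times}$, and a $G$-homomorphism
\begin{equation*}
s:\HO^{n}_{\et}(L,\mun)\to K^{M}_{n}(\bar{k})/p^{r}
\end{equation*}
with $s\{f_{1},\dots,f_{n}\}=\{c(f_{1}),\dots,c(f_{n})\}$ for all $f_{i}\in L^{\times}$.
\end{Lemma}

\begin{proof}
Choose a regular system of parameters $t_{1},\dots,t_{d}$ of $R$; it is also one of $S$. The $\mathfrak{m}$-adic order defines a $G$-invariant discrete valuation of $L$ with prime element $t_{1}$. Its residue field is the rational function field $\bar{k}(T_{2},\dots,T_{d})$, where $T_{i}$ is the class of $t_{i}/t_{1}$, and the class of $u\in S^{\times}$ is the constant $\bar{u}$. Let $L^{h}$ be the henselization of $L$ at this valuation. Define $s$ as the composite
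\begin{align*}
\HO^{n}_{\et}(L,\mun)&\to\HO^{n}_{\et}(L^{h},\mun)\simeq K^{M}_{n}(L^{h})/p^{r}\\
&\to K^{M}_{n}(\bar{k}(T_{2},\dots,T_{d}))/p^{r}\to\cdots\to K^{M}_{n}(\bar{k})/p^{r}.
\end{align*}
Here the isomorphism is Theorem \ref{BK} (2), and the later arrows are the maps (\ref{Milnor}) for $t_{1},T_{2},\dots,T_{d}$ in turn. These prime elements are fixed by $G$, so $s$ is $G$-equivariant. Take for $c$ the composite of the same maps (\ref{Milnor}) on $K^{M}_{1}$.
\end{proof}

For $n\geq 1$, let $N\subset F$ be the subgroup generated by the symbols (b) together with the symbols
\begin{itemize}
\item[(a$'$)] $\{1+a,f_{2},\dots,f_{n}\}$ with $a\in\mathfrak{m}$ and $f_{2},\dots,f_{n}\in S^{\times}$.
\end{itemize}
It is stable under $G$.

\begin{Lemma}\label{Exact}
For $n\geq 1$, the sequence of $G$-modules
\begin{equation*}
0\to N\to F\xrightarrow{s}K^{M}_{n}(\bar{k})/p^{r}\to 0
\end{equation*}
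is exact, where $s$ is applied after restriction to $L$. On $F$, the map $s$ does not depend on the choice of parameters.
\end{Lemma}

\begin{proof}
We have $s(N)=0$ because $c(1+\mathfrak{m})=1$. By Theorem \ref{Sato}, the symbol map $(S^{\times})^{\otimes n}\to F/N$ is surjective. By (a$'$) and antisymmetry, it kills every tensor with an entry in $1+\mathfrak{m}$, so it factors through $(\bar{k}^{\times})^{\otimes n}$. If $\bar{u}\neq 0,1$, then $u$ and $1-u$ are units of $S$, so the Steinberg relations are killed as well. We obtain a surjection
\begin{equation*}
\ell:K^{M}_{n}(\bar{k})/p^{r}\to F/N,\qquad
\{\bar{u}_{1},\dots,\bar{u}_{n}\}\mapsto\{u_{1},\dots,u_{n}\},
\end{equation*}
which involves no choice. By Lemma \ref{Spec}, $s\circ\ell$ is the identity. Hence $\ell$ is bijective with inverse $s$.
\end{proof}

\subsection{Rigidity}
We now combine Lemma \ref{Exact} with the results of \S\ref{Norms}.

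\begin{Theorem}\label{Rig}
For all $n\geq 0$ and $r>0$, there are canonical isomorphisms
\begin{equation*}
\HO^{n+1}_{\et}(R,\TT)\simeq\HO^{1}(G,F)
\xrightarrow[\sim]{\ s\ }\HO^{1}(G,K^{M}_{n}(\bar{k})/p^{r})
\simeq\HO^{1}_{\et}(k,W_{r}\Omega^{n}_{k,\log}).
\end{equation*}
\end{Theorem}

\begin{proof}
Since $S$ is strictly henselian, the Hochschild--Serre spectral sequence of $S/R$ (cf.\ \cite[III, Theorem 2.20 and Remark 2.21]{M}) reads
\begin{equation}\label{HS}
E_{2}^{i,q}=\HO^{i}(G,\mathcal{H}^{q}(\TT)_{\bar{x}})
\Rightarrow\HO^{i+q}_{\et}(R,\TT).
\end{equation}
Its terms vanish for $i\geq 2$ and for $q>n$, which gives the first isomorphism. The third is Theorem \ref{BK} (1) for $E=\bar{k}$. If $n=0$, then $s$ is the identity of $\Lambda$ and we are done.

Let $n\geq 1$. By Lemma \ref{Exact} and the vanishing of $\HO^{2}(G,N)$, it remains to prove $\HO^{1}(G,N)=0$. By Proposition \ref{Vanish}, it is enough to show that each symbol
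\begin{equation*}
\xi=\{1+a,f_{2},\dots,f_{n}\}
\end{equation*}
of type (a$'$) or (b) is a universal norm in $N$. Let $H$ be an open subgroup of $G$ fixing $a,f_{2},\dots,f_{n}$, and let $H'$ be an open normal subgroup of $H$. Take $b\in S^{H'}$ as in Lemma \ref{Hensel} and put
\begin{equation*}
\eta=\{1+ab,f_{2},\dots,f_{n}\}.
\end{equation*}
Since $\mathfrak{m}$ and $\pi S$ are ideals, $\eta$ is of the same type as $\xi$. Thus $\eta\in N^{H'}$, and by multilinearity
\begin{equation*}
\sum_{h\in H/H'}h\eta
=\Bigl\{\prod_{h\in H/H'}h(1+ab),\,f_{2},\dots,f_{n}\Bigr\}=\xi .
\qedhere
\end{equation*}
\end{proof}

\begin{Remark}
The isomorphism of \cite{Sak} is induced by the map $F\to W_{r}\Omega^{n}_{\bar{k},\log}$ which kills the symbols (b) and sends a symbol (a) to $d\log\{\bar{u}_{1},\dots,\bar{u}_{n}\}$. This map is $d\log\circ s$, so Theorem \ref{Rig} concerns the same homomorphism.
\end{Remark}

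\section{Applications}
The map $s$ is defined on the cohomology of the field $L$, and not only on $F$. This has the following consequence.

\begin{Proposition}\label{Inj}
(cf.\ \cite[Proposition 4.2]{Sak})
For all $n\geq 0$ and $r>0$, the restriction map
\begin{equation*}
\HO^{n+1}_{\et}(R,\TT)\to\HO^{n+1}_{\et}(k(R),\mun)
\end{equation*}
is injective.
\end{Proposition}

\begin{proof}
The field $L=S\otimes_{R}k(R)$ is Galois over $k(R)$ with group $G$. Comparing (\ref{HS}) with the Hochschild--Serre spectral sequence of $L/k(R)$, we get a commutative diagram
\begin{equation*}
\begin{CD}
\HO^{1}(G,F) @>{\sim}>> \HO^{n+1}_{\et}(R,\TT)\\
@VVV @VVV\\
\HO^{1}(G,\HO^{n}_{\et}(L,\mun)) @>>> \HO^{n+1}_{\et}(k(R),\mun).
\end{CD}
\end{equation*}
The bottom arrow is injective because $\operatorname{cd}_{p}(G)\leq 1$. The left arrow is injective because its composite with the map induced by $s$ is bijective by Theorem \ref{Rig}. So the right arrow is injective.
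\end{proof}

\begin{Remark}
The same argument proves the rigidity of $\lambda^{n}_{r}$ over the henselian local rings of a normal crossing variety (\cite[Theorem 1.2]{Sak}). The geometric stalk of $\lambda^{n}_{r}$ is by definition generated by $d\log$ symbols of units. Take this stalk for $F$, take for $s$ the pull-back to the closed point, and omit the symbols (b) from the proofs of Lemma \ref{Exact} and Theorem \ref{Rig}.
\end{Remark}

\end{document}
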